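\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{Theorem}{\hspace{\parindent}\bf Theorem}[section]
\newtheorem{Lemma}{\hspace{\parindent}\bf Lemma}[section]
\newtheorem{Proposition}{\hspace{\parindent}\bf Proposition}[section]
\newtheorem{Corollary}{\hspace{\parindent}\bf Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\qed}{\hfill$\square$\vspace{0.3cm}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ren}{\mathbb{R}^N}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sgn}{\mathop{\rm sign}}

\begin{document}

\title{\textbf{Smooth solutions for nonlinear diffusion equations with an arbitrary
symmetric L\'evy operator}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We develop a regularity theory for the equation
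$$
\partial_tu+\cL\varphi(u)=0,\qquad x\in\ren,\ t>0,
$$
where $\cL$ is any symmetric L\'evy operator, with symbol $\psi$. The L\'evy measure is not
required to have a density, a scaling or any nondegeneracy. For $\varphi$ smooth with
$\varphi'>0$ we prove that smooth data always give global smooth solutions, and that all data in
$L^2\cap L^\infty$ are instantly regularized to $H^\infty$ if and only if
$\psi(\xi)/\log|\xi|\to\infty$. When the symbol grows logarithmically, derivatives are gained
linearly in time, at the rate predicted by the linear equation. For
$\varphi(u)=|u|^{m-1}u$, $m\ge1$, and again for every $\cL$, solutions of any sign with Lipschitz
data are H\"older continuous, with an exponent that depends only on $N$ and $m$.
\end{abstract}

\section{Introduction}\label{sec.intro}

The subject of this paper is the regularity of bounded solutions to the problem
\begin{equation}\label{eq:main}
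\partial_tu+\cL\varphi(u)=0\quad\text{in }Q=\ren\times(0,\infty),\qquad u(\cdot,0)=u_0,
\end{equation}
where $-\cL$ is the generator of a general symmetric L\'evy process,
\begin{equation}\label{eq:L}
\cL f(x)=-\mathop{\rm div}(A\nabla f)(x)
+\frac12\int\big(2f(x)-f(x+y)-f(x-y)\big)\,d\nu(y).
\end{equation}
The constant matrix $A$ is symmetric and nonnegative, possibly zero, and $\nu$ is a symmetric
nonnegative measure on $\ren\setminus\{0\}$. Our only assumption is the one needed to define the
operator,
$$
M:=\mathop{\rm tr}A+\int\min\{1,|y|^2\}\,d\nu(y)<\infty.
$$
The symbol of $\cL$ is $\psi(\xi)=A\xi\cdot\xi+\int(1-\cos\xi\cdot y)\,d\nu(y)$. The function
$\varphi$ is locally Lipschitz and nondecreasing, with $\varphi(0)=0$, and
$u_0\in L^2(\ren)\cap L^\infty(\ren)$. A \emph{solution} is a function
$u\in L^\infty_{\rm loc}([0,\infty):L^2\cap L^\infty)$ such that
$$
\int_Q\big(u\,\partial_t\zeta-\varphi(u)\cL\zeta\big)+\int_{\ren}u_0\,\zeta(\cdot,0)=0
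\quad\text{for all }\zeta\in C_c^\infty(\ren\times[0,\infty)).
$$

Well-posedness for the whole class \eqref{eq:L} is due to del Teso, Endal and
Jakobsen~\cite{dTEJ}. The theory of regularity is far less general. For
$\cL=(-\Delta)^{\sigma/2}$, V\'azquez, de Pablo, Quir\'os and Rodr\'{\i}guez~\cite{VPQR} proved that
bounded solutions are $C^\infty$ if $\varphi$ is smooth and $\varphi'>0$. Their proof starts from
a De Giorgi type theorem~\cite{AC} and continues with pointwise estimates of a self-similar kernel.
Both steps rely on scaling. A general L\'evy measure may be purely atomic, and its symbol may
oscillate between bounded values and almost quadratic growth. We determine here for which
operators the conclusion of \cite{VPQR} holds.

\medskip

\noindent{\sc Smooth solutions.} The first result says that no symmetric L\'evy operator allows a
singularity to form. We put $H^\infty=\bigcap_kH^k(\ren)$.

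\begin{Theorem}\label{th:main}
Let $\cL$ be any operator of the form \eqref{eq:L}, and let $\varphi\in C^\infty(\R)$,
$\varphi'>0$. If $u_0\in H^\infty$, then the unique solution of \eqref{eq:main} belongs to
$C^\infty([0,\infty):H^k)$ for every $k\ge0$. The norm $\sup_{t\le T}\|u(t)\|_{H^k}$ is bounded by a
constant that depends only on $N$, $\varphi$, $k$, $T$ and upper bounds for $M$ and
$\|u_0\|_{H^{k+N+3}}$.
\end{Theorem}

\noindent{\sc The smoothing effect.} What happens to rough data is decided by one number,
$$
\ell:=\liminf_{|\xi|\to\infty}\frac{\psi(\xi)}{\log|\xi|}\in[0,\infty].
$$
The condition $\ell=\infty$ goes back to Hartman and Wintner~\cite{HW}. It characterizes the
smoothness of the linear heat kernel at all positive times; see Knopova and Schilling~\cite{KS}.
It turns out to govern the nonlinear equation as well.

\begin{Theorem}\label{th:smoothing}
Let $\cL$ and $\varphi$ be as in Theorem~\ref{th:main}.
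\begin{itemize}
\item[\rm(i)] For $u_0\in L^2\cap L^\infty$ let $\lambda=\min\{\varphi'(r):|r|\le\|u_0\|_\infty\}$.
Problem \eqref{eq:main} has a unique solution, and
$$
u(t)\in H^s\quad\text{whenever}\quad0<s<\lambda\ell\,t-N-7.
$$
If $\ell=\infty$, then $u\in C^\infty((0,\infty):H^k)$ for every $k$, and hence $u\in C^\infty(Q)$.
\item[\rm(ii)] If $\ell<\infty$, $t>0$ and $s>2\varphi'(0)\ell\,t$, there is
$u_0\in L^2\cap L^\infty$ such that $u(t)\notin H^s$.
\end{itemize}
In particular, for each such $\varphi$, all solutions belong to $H^\infty$ at all positive times if
and only if $\psi(\xi)/\log|\xi|\to\infty$ as $|\xi|\to\infty$.
\end{Theorem}

We have $\ell=\infty$ for all nondegenerate stable operators, whatever their spectral measure, for
sums of operators of different orders in each coordinate direction, and for kernels as weakly
singular as $|y|^{-N}\log_+(1/|y|)$. For $\cL=\log(I-\Delta)$ we have $\ell=2$, and regularity
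improves gradually. The slope $\lambda\ell$ in (i) cannot be increased, as the case
$\varphi(u)=\lambda u$ shows.

The main difficulty is to obtain a first modulus of continuity, because $\cL$ need not satisfy any
Sobolev inequality. The proof has three steps.

First we borrow the missing ellipticity from the invariance of the equation under translations. Let
$R=(I+\cL)^{-1}$. If $w$ is the difference of two solutions, then $R|w|$ is a subsolution of a
\emph{linear equation with constant coefficients}; see Lemma~\ref{lem:potential}. Applied to
$w=u(\cdot+h,\cdot)-u$, this gives enough control of the increments of $v=\varphi(u)$ to write
\begin{equation}\label{eq:borrow}
\partial_t\varphi^{-1}(v)+\big(\cL+(-\Delta)^{1/16}\big)v=(-\Delta)^{1/16}v
\end{equation}
and to treat the right-hand side as a lower order source.

The operator on the left of \eqref{eq:borrow} has a polynomially bounded heat kernel, but still no
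scaling. In the second step we select a sequence of good time scales, and run De Giorgi's method
at those scales only, with level sets of the heat kernel in the role of balls. The required
Poincar\'e inequality comes from an exact identity for the resolvent; see
Proposition~\ref{prop:geometry}.

Finally, H\"older continuity is upgraded to smoothness by an energy estimate for dyadic blocks. It
uses no information on the kernel.

\medskip

\noindent{\sc Degenerate equations.} The first two steps also apply to the porous medium
nonlinearity, with no restriction on the sign of the solution.

\begin{Theorem}\label{th:degenerate}
Let $\cL$ be any operator of the form \eqref{eq:L} and $\varphi(u)=|u|^{m-1}u$, $m\ge1$. There is
$\alpha=\alpha(N,m)>0$ such that, if $u_0\in L^2\cap L^\infty$ is Lipschitz continuous, then the
unique solution of \eqref{eq:main} belongs to $C^\alpha(\ren\times[\tau,T])$ for all $0<\tau<T$.
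The estimate depends on $\cL$ only through an upper bound for $M$.
\end{Theorem}

Let us describe the closest precedents, besides \cite{VPQR}. Continuity for nonlinear equations
with kernels comparable to that of the fractional Laplacian was proved by Athanasopoulos and
Caffarelli~\cite{AC} and by de Pablo, Quir\'os and Rodr\'{\i}guez~\cite{PQR16}; see also
\cite{BFR} for nonnegative solutions and \cite{Li} for local ones. In \cite{PQR20} the linear step of
\cite{VPQR} was extended to stable operators, with a view to \eqref{eq:main}, under a decay
hypothesis on the kernel which is verified there for particular spectral measures. For linear
equations with singular measures there are H\"older estimates~\cite{DK,CKW} and $L^p$
estimates~\cite{DR}, under scaling assumptions. Gradual smoothing for linear equations of
logarithmic order is studied in \cite{PLQR}. For general operators, the boundedness of solutions
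to \eqref{eq:main} is analyzed in \cite{BE}. To our knowledge, not even the continuity of
solutions with smooth data was known for the full class \eqref{eq:L}.

Several of our tools are borrowed. We use barriers in De Giorgi's iteration as in \cite{CCV,PQR16},
Moser's logarithmic test function~\cite{Moser}, DiBenedetto's intrinsic scaling~\cite{DiB}, a
resolvent energy in the spirit of Brezis and Crandall~\cite{BC}, and Bony's
paralinearization~\cite{Bony}. Working only at scales where growth is controlled is an idea from
the theory of groups of polynomial growth~\cite{Kleiner}. Distances built from a normalized
transition density appear in \cite{JKLS}.

\section{Kernel properties}\label{sec.kernel}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the product of $L^2(\ren)$,
and $\delta_hf=f(\cdot+h)-f$.

\medskip

\noindent\textsc{The semigroup and the quadratic form.} The operator $P_t=e^{-t\cL}$ is the
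convolution with a symmetric probability measure $p_t$, and $\widehat p_t=e^{-t\psi}$. Both $P_t$
and $R=\int_0^\infty e^{-t}P_t\,dt$ are positive contractions on every $L^p$. The function
$\sqrt\psi$ is subadditive, $\psi(\xi)\le2M(1+|\xi|^2)$, and
$\|\cL f\|_\infty\le CM\|f\|_{C^2}$. We put
$$
\cE(f)=(2\pi)^{-N}\int\psi|\widehat f|^2,\qquad \cE_1(f)=\cE(f)+\|f\|^2,\qquad
\cH=\{f\in L^2:\cE(f)<\infty\},
$$
and use the same letters for the associated bilinear forms.

The bounded operators $\cL^\eta=(I-P_\eta)/\eta$ are of the form \eqref{eq:L}, with measure
$p_\eta/\eta$. Their constants $M$ are at most $CM$, as one sees by applying
$P_\eta F-F=-\int_0^\eta P_t\cL F\,dt$ to $F(y)=|y|^2/(1+|y|^2)$. We have
\begin{equation}\label{eq:twopoint}
\cE^\eta(f,g):=\int g\,\cL^\eta f=\frac1{2\eta}\iint\delta_yf(x)\,\delta_yg(x)\,dp_\eta(y)\,dx.
\end{equation}
As $\eta\to0$, $\cE^\eta(f,f)$ increases to $\cE(f)$ for every $f\in L^2$. Moreover
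$\cE^\eta(f,g)$ tends to $\cE(f,g)$ if $f,g\in\cH$, and to $\int g\cL f$ if $f\in C^2_b$ and
$g\in L^1$. In this way inequalities involving two points pass to $\cL$, including its local part.
For instance, if $0\le\zeta\in\cH$ and $f$ is bounded and Lipschitz, then $f\zeta\in\cH$ and
\begin{equation}\label{eq:D}
\cD_\zeta(f):=\cE(f\zeta)-\cE(f^2\zeta,\zeta)
=\lim_{\eta\to0}\frac1{2\eta}\iint\zeta(x)\zeta(x+y)(\delta_yf(x))^2\,dp_\eta(y)\,dx.
\end{equation}

\begin{Lemma}\label{lem:log}
Let $0\le z\in C^2_b$, $\mu>0$, $w=\min\{z,1\}+\mu$ and $0\le\zeta\in\cH$. Then
$$
\int_{\{z<1\}}\frac{\zeta^2}{w}\,\cL z\le2\cE(\zeta)-\tfrac12\cD_\zeta(\log w).
$$
\end{Lemma}

\noindent\emph{Proof. } For $a,b,w_1,w_2>0$ put $r=\log(w_2/w_1)$ and $r'=\log(a/b)$. Then
$$
(w_1-w_2)\Big(\frac{a^2}{w_1}-\frac{b^2}{w_2}\Big)=(a-b)^2-2ab\big(\cosh(r+r')-1\big)
\le2(a-b)^2-\tfrac12ab\,r^2,
$$
because $2(\cosh(r+r')-1)\ge r^2/2-r'^2$ and $ab\,r'^2\le(a-b)^2$. By continuity the inequality
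also holds if $ab=0$. Since $\mathbf 1_{\{z<1\}}\cL^\eta z\le\cL^\eta w$, the integral in the
statement is at most $\liminf_{\eta\to0}\cE^\eta(w,\zeta^2/w)$. We conclude by
\eqref{eq:twopoint} and \eqref{eq:D}. \qed

\begin{Corollary}\label{cor:hardy}
If $G\ge0$ is bounded and $RG\le K$, then $\int Gf^2\le4K\cE_1(f)$ for all $f\in\cH$.
\end{Corollary}

\noindent\emph{Proof. } By mollification we may assume that $G\in C^2_b$. Apply the lemma with
$z=RG/(2K)$, $\mu=1/2$ and $\zeta=|f|$, and use that $\cL z=G/(2K)-z$ and $z\le w\le1$. \qed

\noindent\textsc{Good scales.} In the rest of this section we assume that
\begin{equation}\label{eq:lower}
\psi(\xi)\ge|\xi|^{1/8},
\end{equation}
and we fix $n=16N$. Then $p_t$ has a density in $C^2_b$, which is maximal at the origin, and
$p_t(0)$ decreases with $t$ and satisfies $p_t(0)\le Ct^{-n/2}$. We call $T>0$ a \emph{good scale}
if $t^np_t(0)\le T^np_T(0)$ for all $t\in(0,T]$.

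\begin{Lemma}\label{lem:scales}
Given $T_*,\theta\in(0,1)$, there are good scales $T_j$, $j\ge0$, with $T_0\le T_*$,
$T_{j+1}\le\theta T_j$ and $T_j\ge c\,\theta^{2j}$, where $c=c(N,M,T_*)>0$.
\end{Lemma}

\noindent\emph{Proof. } The function $H(t)=t^np_t(0)$ is continuous, and $H(t)\le Ct^{n/2}$. Let
$T_0$ be a maximum point of $H$ in $(0,T_*]$, and $T_{j+1}$ a maximum point in $(0,\theta T_j]$.
These are good scales, and $H(T_{j+1})\ge H(\theta T_j)\ge\theta^nH(T_j)$. Hence
$CT_j^{n/2}\ge\theta^{nj}T_*^np_1(0)$, and $p_1(0)\ge c(N,M)$. \qed

If $T$ is a good scale, we say that the operator $T\cL$ is \emph{normalized}. Renaming it $\cL$, its
kernel satisfies
\begin{equation}\label{eq:normalized}
p_t(0)\le t^{-n}p_1(0),\qquad0<t\le1.
\end{equation}
To a normalized operator we attach a unit of volume, a substitute for the squared distance, two
``balls'' and two cut-off functions:
\begin{gather*}
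V=\frac1{p_1(0)},\qquad d(x)=1-\frac{p_{1/2}(x)}{p_{1/2}(0)},\qquad\rho=2^{-n-4},\\
B=\{d<\rho\},\qquad B^*=\{d<2\rho\},\qquad
\chi_1=\Big(1-\frac d{2\rho}\Big)_+,\qquad\chi_2=R\mathbf 1_{B^*}.
\end{gather*}
Note that $0\le d\le1$ and $d(0)=0$. The sets $B$ and $B^*$ need not be connected.

\begin{Proposition}\label{prop:geometry}
For a normalized operator the following hold, with $C=C(N)$.
\begin{itemize}
\item[\rm(a)] $|B^*|\le2V$, $\|\cL d\|_\infty\le C$, and $\cE_1(\chi_1)+\cE_1(\chi_2)\le CV$.
\item[\rm(b)] $\|f\|^2\le4\,(|\{f\ne0\}|/V)^{1/n}\,\cE_1(f)$ for $f\in\cH$.
\item[\rm(c)] For $f$ bounded and Lipschitz,
$\displaystyle\iint_{B^*\times B^*}(f(x)-f(x'))^2\,dxdx'\le24V\,\cD_{\chi_2}(f)$.
\end{itemize}
\end{Proposition}

\noindent\emph{Proof. } (a) On $B^*$ we have $p_{1/2}\ge p_{1/2}(0)/2\ge1/(2V)$, which bounds $|B^*|$.
Since $\psi e^{-\psi/2}\le2e^{-\psi/4}$, Fourier inversion gives
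$\|\cL d\|_\infty\le2p_{1/4}(0)/p_1(0)\le2\cdot4^n$. Since $\psi e^{-\psi}\le e^{-\psi/2}$, we get
$\cE(1-d)\le1/p_{1/2}(0)\le V$, and so $\cE(\chi_1)\le V/(2\rho)^2$. Finally
$\|\chi_1\|^2\le|B^*|$ and $\cE_1(\chi_2)=\int_{B^*}\chi_2\le|B^*|$.

(b) Let $\omega=|\{f\ne0\}|/V$. We may assume that $0<\omega\le1/2$. By \eqref{eq:normalized},
$$
\|f\|^2=\langle f-P_tf,f\rangle+\langle P_tf,f\rangle\le t\cE(f)+t^{-n}\omega\|f\|^2.
$$
Take $t=(2\omega)^{1/n}$.

(c) Let $q=f\mathbf 1_{B^*}$. From $\cE_1(f\chi_2-Rq)\ge0$ we get
$\cE_1(f\chi_2)\ge2\int_{B^*}f^2\chi_2-\langle q,Rq\rangle$. On the other hand,
$\cE_1(f^2\chi_2,\chi_2)=\int_{B^*}f^2\chi_2$. Subtracting,
\begin{align*}
\cD_{\chi_2}(f)&\ge\int_{B^*}f^2R\mathbf 1_{B^*}-\langle q,Rq\rangle\\
&=\frac12\iint_{B^*\times B^*}(f(x)-f(x'))^2\int_0^\infty e^{-t}p_t(x-x')\,dt\,dxdx'.
\end{align*}
The function $d$ is an average of the functions $1-\cos\xi\cdot x$. Hence
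$d(x-x')\le2d(x)+2d(x')<8\rho$ for $x,x'\in B^*$. The quantity $p_t(0)-p_t(y)$ decreases with $t$,
by its Fourier representation. Therefore, for $1/2\le t\le1$,
$$
p_t(x-x')\ge p_1(0)-p_{1/2}(0)\,d(x-x')\ge(1-2^{n+3}\rho)\,p_1(0)=\frac1{2V}.
$$
So the integral in $t$ is at least $1/(12V)$. \qed

\section{The linear problem}\label{sec.linear}

Here $\cL$ is again arbitrary. Differences and dyadic blocks of solutions to \eqref{eq:main} satisfy
equations of the form
\begin{equation}\label{eq:linear}
\partial_tw+\cL(aw+r)=0,\qquad0\le\lambda\le a(x,t)\le\Lambda.
\end{equation}
We prove two estimates, neither of which requires any regularity of $a$.

\begin{Lemma}\label{lem:energy}
Let $w,r\in L^\infty((t_0,t_1):L^2)$ satisfy \eqref{eq:linear} in the sense of distributions. Then
$E(t)=\langle w(t),Rw(t)\rangle$ is Lipschitz, and
\begin{align}
&E'+\lambda\|w\|^2\le\Lambda E&&\text{if }r=0,\label{eq:energy0}\\
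&E'+(2\lambda-\eta)\|w\|^2\le C(\eta,\Lambda)\big(E+\|r\|^2\big)&&\text{for every }\eta>0.
\label{eq:energy}
\end{align}
\end{Lemma}

\noindent\emph{Proof. } Let $z=aw+r$. Since $\partial_tRw=Rz-z$, the function $Rw$ is Lipschitz with
values in $L^2$, and $w$ has a weakly continuous representative. From
$E(t)-E(t')=\langle Rw(t)-Rw(t'),w(t)+w(t')\rangle$ we see that $E$ is Lipschitz and
$E'=-2\langle w,z\rangle+2\langle Rw,z\rangle$. Now use $\|Rw\|^2\le E$ and Young's inequality. For
\eqref{eq:energy0} take it in the form $2\langle Rw,aw\rangle\le\int aw^2+\Lambda\|Rw\|^2$. \qed

Applied to the difference of two solutions, \eqref{eq:energy0} gives uniqueness for
\eqref{eq:main}. The next estimate is pointwise.

\begin{Lemma}\label{lem:potential}
Let $w\in C^1([t_0,t_1]:L^2)$ satisfy \eqref{eq:linear} with $r=0$ and
$aw\in C([t_0,t_1]:H^2)$. Then
$$
R|w(t_1)|\le e^{(\Lambda-\lambda)(t_1-t_0)}\,P_{\lambda(t_1-t_0)}R|w(t_0)|.
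$$
\end{Lemma}

\noindent\emph{Proof. } Let $0\le\zeta_1\in C_c^\infty$ and $\zeta(t)=P_{\lambda(t_1-t)}R\zeta_1\ge0$.
Then $\partial_t\zeta=\lambda\cL\zeta$, and
$\cL\zeta=P_{\lambda(t_1-t)}\zeta_1-\zeta\ge-\zeta$. Kato's inequality
$\sgn(w)\cL^\eta(aw)\ge\cL^\eta(a|w|)$ gives, in the limit $\eta\to0$,
$\int\zeta\sgn(w)\cL(aw)\ge\int a|w|\cL\zeta$. Hence, for almost every $t$,
$$
\frac d{dt}\int|w|\zeta\le-\int(a-\lambda)|w|\,\cL\zeta\le(\Lambda-\lambda)\int|w|\zeta.
$$
Integrate in time, and use that $P_t$ and $R$ are symmetric and that $\zeta_1$ is arbitrary. \qed

Let $\varphi$ be smooth. We call a solution \emph{regular} if $u\in C^1([0,\infty):H^k)$ for all
$k$. Multiplying the equation by $u$ and by $(|u|-\|u_0\|_\infty)_+\sgn u$, and using
\eqref{eq:twopoint}, we get for such solutions
\begin{equation}\label{eq:maxpple}
\|u(t)\|\le\|u_0\|,\qquad\|u(t)\|_\infty\le\|u_0\|_\infty.
\end{equation}
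From now on $\lambda$ and $\Lambda$ are lower and upper bounds for $\varphi'$ on
$[-\|u_0\|_\infty,\|u_0\|_\infty]$. Lemma~\ref{lem:potential} applies to $w=\delta_hu$, and yields
\begin{equation}\label{eq:increments}
\big\|R|\delta_hu(t)|\big\|_\infty\le e^{\Lambda t}\|\nabla u_0\|_\infty|h|.
\end{equation}

\section{H\"older regularity}\label{sec.holder}

The estimates in this section are a priori estimates. A function of $(x,t)$ is called
\emph{admissible} if it is bounded, uniformly Lipschitz in $t$, and has bounded continuous
derivatives in $x$ up to order two. Equations are understood almost everywhere, and sources are
bounded.

\subsection{Two growth lemmas}

Let $\cL$ be normalized. We consider admissible functions $z\ge0$ such that
\begin{equation}\label{eq:z}
a(x,z)\,\partial_tz+\cL z=g\quad\text{in }\{z<1\},\qquad
\int g(\cdot,t)^2f^2\le\mu^2\cE_1(f)\quad\text{for all }f\in\cH,
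\end{equation}
where $a$ is a bounded Borel function on $\ren\times[0,1]$.

\begin{Lemma}\label{lem:DG1}
Assume that $a\ge c_0>0$ and $\int_0^1a(x,r)\,dr\le1/c_0$. For every $\tau\in(0,1]$ there is
$\delta_*(\tau)\in(0,1)$, depending also on $N$ and $c_0$, with the following property. If
\eqref{eq:z} holds for $-\tau<t<0$ with $\mu=1$, and
$$
|\{z<1\}\cap(B\times(-\tau,0))|\le\delta_*(\tau)V,
$$
then $z\ge\frac12-d/\rho$ in $\ren\times[-\tau/2,0]$.
\end{Lemma}

\noindent\emph{Proof. } Put $k_j=(1+2^{-j})/2$, $t_j=-\tau k_j$, and
$$
F_j=k_j-\frac d\rho-z,\qquad f_j=(F_j)_+,\qquad
G_j=\int_z^{z+f_j}a(x,r)(z+f_j-r)\,dr.
$$
The function $f_j\le1$ vanishes for $x\notin B$ and for $z\ge1$, and
$c_0f_j^2/2\le G_j\le c_0^{-1}\mathbf 1_{\{f_j>0\}}$. Moreover,
$$
\partial_tG_j=-a\,f_j\,\partial_tz=-(\cL F_j+\cL d/\rho+g)f_j.
$$
By \eqref{eq:twopoint}, $\int f_j\cL F_j\ge\cE(f_j)$. Also
$2\int|g|f_j\le\cE_1(f_j)+|\{f_j(t)>0\}|$. Using the bound on $\cL d$ we obtain
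$$
\frac d{dt}\int G_j+\frac12\cE(f_j)\le C\,|\{f_j(t)>0\}|.
$$
Let $m_j=|\{f_j>0\}\cap\{t>t_j\}|/V$. We integrate from a time $t'\in(t_j,t_{j+1})$ and average in
$t'$, to get
$$
\sup_{t>t_{j+1}}\|f_j(t)\|^2+\int_{t_{j+1}}^0\cE_1(f_j)\,dt\le C2^j\tau^{-1}m_jV.
$$
The function $f=(f_j-2^{-j-3})_+$ satisfies $\cE_1(f)\le\cE_1(f_j)$, and $f\ge2^{-j-3}$ on
$\{f_{j+1}>0\}$. For $t>t_{j+1}$, Chebyshev's inequality gives
$|\{f(t)>0\}|\le C8^j\tau^{-1}m_jV$. By Proposition~\ref{prop:geometry}(b),
$$
m_{j+1}\le\frac{4^{j+3}}V\int_{t_{j+1}}^0\|f\|^2\,dt
\le C8^j\tau^{-1}\big(8^j\tau^{-1}m_j\big)^{1/n}m_j.
$$
Since $m_0\le\delta_*(\tau)$, we have $m_j\to0$ if $\delta_*(\tau)$ is small enough. \qed

\begin{Lemma}\label{lem:DG2}
Assume that $c_0\le a\le1/c_0$. For every $\delta\in(0,1)$ there is
$\mu=\mu(N,c_0,\delta)\in(0,1)$ with the following property. If \eqref{eq:z} holds for $-1<t<0$ with
this $\mu$, and
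$$
|\{z\ge1\}\cap(B\times(-1,0))|\ge\delta V,
$$
then $z\ge\mu\big(\frac12-d/\rho\big)$ in $\ren\times[-\delta/8,0]$.
\end{Lemma}

\noindent\emph{Proof. } Since $|B|\le2V$, there is $t_1\in(-1,-\delta/4)$ with
$|\{z(t_1)\ge1\}\cap B|\ge\delta V/2$. Define
$$
w=\min\{z,1\}+\mu,\qquad f=\log\frac w\mu,\qquad L=\log\Big(1+\frac1\mu\Big),\qquad
\Psi=\int_0^{\min\{z,1\}}\frac{a(x,r)}{r+\mu}\,dr.
$$
Then $0\le f\le L$, $c_0f\le\Psi\le f/c_0$, and
$\partial_t\Psi=\mathbf 1_{\{z<1\}}(g-\cL z)/w$. For $i=1,2$ we have
$\mu^{-1}\int|g|\chi_i^2\le\cE_1(\chi_i)$. Hence Lemma~\ref{lem:log} and
Proposition~\ref{prop:geometry}(a) give
\begin{equation}\label{eq:logest}
\frac d{dt}\int\chi_i^2\Psi\ge\frac12\cD_{\chi_i}(f)-CV.
\end{equation}

We first take $i=1$ and drop the term $\cD_{\chi_1}(f)\ge0$. The function $\chi_1\le1$ vanishes
outside $B^*$ and is at least $1/2$ on $B$. So, if $L$ is large,
\begin{equation}\label{eq:mass}
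\int_{B^*}f(t)\ge c_0\Big(\frac{c_0\delta L}8-C\Big)V\ge c_1LV\quad\text{for }t_1\le t\le0,
\qquad c_1=\frac{c_0^2\delta}{16}.
\end{equation}
Next we take $i=2$ and integrate in time. This gives $\int_{-1}^0\cD_{\chi_2}(f)\,dt\le CLV$.

Let $t\ge t_1$, and let $x$ belong to $Z(t)=\{z(t)<\mu\}\cap B$. Then $f(x,t)\le\log2$. By
\eqref{eq:mass} and the Cauchy--Schwarz inequality, for $L$ large,
$$
\int_{B^*}(f(x',t)-f(x,t))^2\,dx'\ge c_1^2L^2V/8.
$$
Proposition~\ref{prop:geometry}(c) now yields $L^2|Z(t)|\le C\cD_{\chi_2}(f(t))$, and therefore
$$
\int_{-\delta/4}^0|Z(t)|\,dt\le\frac{CV}L,\qquad C=C(N,c_0,\delta).
$$
We choose $\mu$ so small that $C/L\le\delta_*(\delta/4)$, and apply Lemma~\ref{lem:DG1} to $z/\mu$.
\qed

\subsection{Decay of the oscillation}

Let $\beta\in C^1(\R)$ satisfy, for some $c_0,\varepsilon\in(0,1]$ and $\gamma\in[0,1)$,
\begin{equation}\label{eq:beta}
c_0\le\beta'(r)\,(|r|+\varepsilon)^\gamma\le1/c_0,\qquad r\in\R.
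\end{equation}
The uniformly parabolic case is $\gamma=0$. We consider admissible solutions of
\begin{equation}\label{eq:v}
\partial_t\beta(v)+\cL v=g\quad\text{in }\ren\times(t_0-\tau,t_0).
\end{equation}

\begin{Proposition}\label{prop:holder}
Let $\cL$ satisfy \eqref{eq:lower}, and let $v$ solve \eqref{eq:v}. Assume that $|v|\le K$ and
$\int g(\cdot,t)^2f^2\le K^2\cE_1(f)$ for all $t$ and all $f\in\cH$, where $K\ge1$. Then
\begin{equation}\label{eq:holder}
|v(x,t)-v(x_0,t_0)|\le C\big(|x-x_0|+|t-t_0|\big)^\alpha,\qquad
x,x_0\in\ren,\quad t_0-\tau\le t\le t_0.
\end{equation}
Here $\alpha=\alpha(N,c_0,\gamma)\in(0,1)$, and $C$ depends only on $N,c_0,\gamma,M,K,\tau$.
\end{Proposition}

\noindent\emph{Proof. } We may take $x_0=0$ and $t_0=0$. The constants $\delta,\mu,\theta\in(0,1)$
will be fixed below in terms of $N,c_0,\gamma$ only, with $\theta\le1/4$. Let $T_j$ be the good
scales of Lemma~\ref{lem:scales} for $T_*=\min\{\tau,\mu^2/16\}$, and let
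$\omega_j=K(1-\mu/8)^j$. Then
\begin{equation}\label{eq:smallT}
T_j^{1/2}K\le\mu\omega_j/4.
\end{equation}
We construct numbers $e_j$, with $|e_j|+\omega_j\le K$, and functions $0\le b_j\in C^2_b$, such that
\begin{gather}
|v(x,t)-e_j|\le\omega_j+b_j(x)\quad\text{for }x\in\ren,\ -\tau_j\le t\le0,\label{eq:ind1}\\
T_j\|\cL b_j\|_\infty\le\mu\omega_j/8,\label{eq:ind2}
\end{gather}
where $\tau_j=T_j(|e_j|+\omega_j+\varepsilon)^{-\gamma}$. We start with $e_0=0$, $b_0=0$. Assume
that \eqref{eq:ind1} and \eqref{eq:ind2} hold for some $j$, and drop the index. By symmetry we may
suppose that $e\ge0$.

\smallskip

\noindent\textsc{Step 1. Normalization.} For $-1\le t\le0$ put
$$
z_\pm(x,t)=\frac2\omega\Big(\omega+2b(x)\mp\big(v(x,\tau_jt)-e\big)\Big).
$$
Then $z_\pm\ge2b/\omega\ge0$ and $z_++z_-\ge4$. In $\{z_\pm<1\}$ these functions satisfy
$$
a_\pm(x,z_\pm)\,\partial_tz_\pm+T\cL z_\pm=g_\pm,\qquad g_\pm=\frac{2T}\omega(2\cL b\mp g),
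$$
where
$$
a_\pm(x,r)=(e+\omega+\varepsilon)^\gamma\,\beta'\big(e\pm(\omega+2b(x)-\omega r/2)\big)
\quad\text{if }2b(x)/\omega\le r\le1.
$$
Values $r<2b(x)/\omega$ are never attained, and for them we set $a_\pm=1$. By \eqref{eq:smallT} and
\eqref{eq:ind2},
$$
\int g_\pm^2f^2\le\Big(\frac{32T^2\|\cL b\|_\infty^2}{\omega^2}+\frac{8TK^2}{\omega^2}\Big)
\big(\|f\|^2+T\cE(f)\big)\le\mu^2\big(\|f\|^2+T\cE(f)\big).
$$
Thus \eqref{eq:z} holds for the normalized operator $T\cL$.

If $2b/\omega\le r\le1$, then $\omega+2b-\omega r/2\in[\omega/2,2\omega]$. Hence \eqref{eq:beta}
gives $a_\pm\ge c_0/2$ and, since $e\ge0$, also $a_+\le2/c_0$. Moreover,
$$
\int_0^1a_-(x,r)\,dr\le1+\frac{2(e+\omega+\varepsilon)^\gamma}{c_0\,\omega}
\int_{e-2\omega}^e\frac{dr}{(|r|+\varepsilon)^\gamma}\le C(c_0,\gamma).
$$
Indeed, if $e+\varepsilon\ge4\omega$, then $|r|+\varepsilon\ge\frac25(e+\omega+\varepsilon)$ in the
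last integral. Otherwise $e+\omega+\varepsilon\le5\omega$, and that integral is at most
$2\omega^{1-\gamma}/(1-\gamma)$. So Lemma~\ref{lem:DG1} applies to $z_-$ and Lemma~\ref{lem:DG2} to
$z_+$, with a constant depending on $c_0,\gamma$ in place of $c_0$. We fix $\delta=\delta_*(1)$, and
let $\mu$ be given by Lemma~\ref{lem:DG2} for this $\delta$.

\smallskip

\noindent\textsc{Step 2. The alternative.} Let $V$, $B$ and $d=d_j$ be attached to $T\cL$. If
$|\{z_-<1\}\cap(B\times(-1,0))|\le\delta V$, we use Lemma~\ref{lem:DG1} for $z_-$. If not, we use
Lemma~\ref{lem:DG2} for $z_+$, because $\{z_-<1\}\subset\{z_+\ge1\}$. In either case, for one of
the two signs we have $z_\pm\ge\mu(\frac12-d/\rho)$ for $-\delta/8\le t\le0$. That is,
$$
\pm(v-e)\le\omega-\frac{\mu\omega}4+2b+\frac{\omega d}\rho\quad\text{for }-\delta\tau_j/8\le t\le0.
$$
With that sign we define
$$
e_{j+1}=e_j\mp\frac{\mu\omega_j}8,\qquad b_{j+1}=2b_j+\frac{\omega_jd_j}\rho.
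$$
Then $|v-e_{j+1}|\le\omega_{j+1}+b_{j+1}$ for $-\delta\tau_j/8\le t\le0$, and
$$
\tfrac34(|e_j|+\omega_j)\le|e_{j+1}|+\omega_{j+1}\le|e_j|+\omega_j.
$$
In particular $\tau_{j+1}\le2\theta\tau_j$, so that \eqref{eq:ind1} holds for $j+1$ if
$\theta\le\delta/16$. By Proposition~\ref{prop:geometry}(a),
$T_{j+1}\|\cL b_{j+1}\|_\infty\le\theta\omega_j(1+C/\rho)$. This gives \eqref{eq:ind2} for $j+1$ if
$\theta(1+C/\rho)\le\mu/16$. We fix $\theta$ accordingly, and the induction is complete.

\smallskip

\noindent\textsc{Step 3. Return to the Euclidean distance.} By Fourier inversion and
\eqref{eq:lower},
$$
d_j(x)\le|x|^2\,\frac{\int|\xi|^2e^{-T_j\psi/2}\,d\xi}{\int e^{-\psi}\,d\xi}
\le C\,T_j^{-8(N+2)}|x|^2.
$$
Since $T_j\ge c\,\theta^{2j}$, we get $b_j(x)\le C\Theta^{2j}|x|^2$, where
$\Theta=2\theta^{-8(N+2)}$. Also $\tau_j\ge T_j/(K+1)\ge c\,\Theta^{-j}$. Therefore \eqref{eq:ind1}
yields
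$$
|v(x,t)-v(0,0)|\le C(1-\mu/8)^j\quad\text{if }|x|+|t|\le c\,(2\Theta)^{-j},\quad t\le0.
$$
This is \eqref{eq:holder}, with $(2\Theta)^{-\alpha}=1-\mu/8$. \qed

\subsection{Arbitrary operators}

We now replace the lower bound on the symbol by information on the increments of the solution.

\begin{Theorem}\label{th:holder}
Let $\cL$ be any operator of the form \eqref{eq:L}, let $\beta$ satisfy \eqref{eq:beta}, and let $v$
be an admissible solution of \eqref{eq:v}. Assume that $|v|,|g|\le K$ and
$$
\big\|R|\delta_hv(t)|\big\|_\infty\le K|h|^{1/2}\quad\text{for }|h|\le1,\ t_0-\tau\le t\le t_0.
$$
Then \eqref{eq:holder} holds, with the same dependence of $\alpha$ and $C$.
\end{Theorem}

\noindent\emph{Proof. } The function $v$ solves \eqref{eq:v} with the operator
$\widetilde\cL=\cL+(-\Delta)^{1/16}$, which satisfies \eqref{eq:lower}, and the source
$$
\widetilde g=g+(-\Delta)^{1/16}v=g-c_N\int\frac{\delta_hv}{|h|^{N+1/8}}\,dh.
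$$
By the Cauchy--Schwarz inequality and $|\delta_hv|\le2K$,
$$
\widetilde g^{\,2}\le CK^2+CK\int_{|h|<1}\frac{|\delta_hv|}{|h|^{N+3/8}}\,dh.
$$
Hence $R(\widetilde g^{\,2})\le CK^2$, where $R$ is the resolvent of the original operator.
Corollary~\ref{cor:hardy} gives $\int\widetilde g^{\,2}f^2\le CK^2\cE_1(f)$. The quadratic form of
$\widetilde\cL$ is larger than that of $\cL$, so Proposition~\ref{prop:holder} applies to
$\widetilde\cL$. \qed

\section{Higher regularity}\label{sec.higher}

In this section and the next one, $\varphi$ is smooth and $\varphi'>0$. When we use
Theorem~\ref{th:holder}, $\beta$ will be $\varphi^{-1}$, continued linearly outside the range
allowed by \eqref{eq:maxpple}. Then \eqref{eq:beta} holds with $\gamma=0$.

Let $S_j$ be the usual Littlewood--Paley multipliers, with symbol equal to one for $|\xi|\le2^j$
and to zero for $|\xi|\ge2^{j+1}$, and let $\Delta_j=S_j-S_{j-1}$. We need the following form of
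Bony's linearization~\cite{Bony}.

\begin{Lemma}\label{lem:bony}
Let $u\in H^\infty$, $\|u\|_{C^\alpha}\le K$, $0<\alpha<1$. For $0\le s\le\overline s$ and $j\ge2$,
$$
\|\Delta_j\varphi(u)-\varphi'(u)\Delta_ju\|\le C2^{-j(s+\alpha)}\|u\|_{H^s},\qquad
C=C(N,\varphi,K,\alpha,\overline s).
$$
\end{Lemma}

\noindent\emph{Proof. } Let $U=S_{j-2}u$, so that $\Delta_jU=0$, and let
$\epsilon_j=2^{-j(s+\alpha)}\|u\|_{H^s}$. We use the standard bounds
\begin{align*}
\|u-U\|_\infty&\le C2^{-j\alpha},&\|D^iU\|_\infty&\le C2^{j(i-\alpha)}\quad(i\ge1),\\
\|u-U\|&\le C2^{-js}\|u\|_{H^s},&\|D^iU\|&\le C2^{j(i-s)}\|u\|_{H^s}\quad(i\ge s).
\end{align*}
Writing $\Delta_j$ as a convolution we also get
$\|[\Delta_j,\varphi'(U)]f\|\le C2^{-j\alpha}\|f\|$. By Taylor's formula,
$\varphi(u)=\varphi(U)+\varphi'(U)(u-U)+O(|u-U|^2)$. Hence, up to errors of size $C\epsilon_j$ in
$L^2$, $\Delta_j\varphi(u)$ equals $\Delta_j\varphi(U)+\varphi'(u)\Delta_ju$.

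It remains to prove that $\|\Delta_j\varphi(U)\|\le C\epsilon_j$. Fix an integer
$k>\overline s(2+\overline s/\alpha)$. By Bernstein's inequality it is enough to bound
$\|\Delta_jD^k\varphi(U)\|$ by $C2^{jk}\epsilon_j$. The term $\Delta_j(\varphi'(U)D^kU)$ equals
$[\Delta_j,\varphi'(U)]D^kU$, and satisfies this bound. The other terms of $D^k\varphi(U)$ have the
form $\varphi^{(l)}(U)D^{i_1}U\cdots D^{i_l}U$, with $l\ge2$, orders at least one, and
$i_1+\dots+i_l=k$. If one of the orders is at least $s$, we estimate that factor in $L^2$ and the
others in $L^\infty$. Otherwise $l\ge2+\overline s/\alpha$. Then we use
$\|D^{i_1}U\|\le C2^{ji_1}\|u\|$, and bound the product by
$C2^{jk}2^{-j\alpha(l-1)}\|u\|\le C2^{jk}\epsilon_j$. \qed

\begin{Proposition}\label{prop:higher}
Let $u$ be a regular solution with $\|u(t)\|_{C^\alpha}\le K$ for $t_0\le t\le T$. Let $s_0\ge0$,
let either $\kappa=0$ or $0<\kappa<\lambda\ell$, and put $s(t)=s_0+\kappa(t-t_0)$. Then
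$$
\|u(t)\|_{H^{s(t)-1}}\le C\|u(t_0)\|_{H^{s_0}},\qquad t_0\le t\le T.
$$
The constant depends on $u$ only through $K,\alpha,\lambda,\Lambda$. If $\kappa=0$, it depends on
$\cL$ only through $M$.
\end{Proposition}

\noindent\emph{Proof. } The block $w_j=\Delta_ju$ solves \eqref{eq:linear} with $a=\varphi'(u)$ and
$r_j=\Delta_j\varphi(u)-\varphi'(u)w_j$. Let $E_j=\langle w_j,Rw_j\rangle$. There are
$\eta\in(0,\lambda]$ and $J_0\ge2$ such that
\begin{equation}\label{eq:gain}
2\kappa j\log2\,E_j\le(2\lambda-2\eta)\|w_j\|^2\quad\text{for }j\ge J_0.
\end{equation}
Indeed, if $\kappa=0$ take $\eta=\lambda$. Otherwise choose $\ell'\in(\kappa/\lambda,\ell)$ and
$\eta=\lambda-\kappa/\ell'$, and note that $\psi\ge\ell'j\log2$ on the support of $\widehat w_j$ for
large $j$. For $J\ge J_0$ put
$$
Y(t)=\sum_{j\ge J}4^{js(t)}E_j(t),\qquad W(t)=\sum_{j\ge J}4^{js(t)}\|w_j(t)\|^2.
$$
These series can be differentiated termwise, since $u$ is regular. By \eqref{eq:energy},
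\eqref{eq:gain} and Lemma~\ref{lem:bony},
$$
Y'+\eta W\le CY+C4^{-J\alpha}\|u\|^2_{H^{s(t)}}\le CY+C4^{-J\alpha}W+C_J\|u\|^2,
$$
with $C$ independent of $J$. We fix $J$ so that $C4^{-J\alpha}\le\eta$. Since $\|u(t)\|$ does not
increase, Gronwall's lemma gives $Y(t)\le C\|u(t_0)\|_{H^{s_0}}^2$. Finally
$\|w_j\|^2\le C4^jE_j$, because $\psi\le2M(1+|\xi|^2)$. \qed

\noindent\emph{Proof of Theorem~\ref{th:main}. } We first prove the estimate for a regular solution.
Let $v=\varphi(u)$, extended by $v(t)=\varphi(u_0)$ for $t<0$. This is an admissible solution of
\eqref{eq:v} for $-1<t<T$, with $g=\mathbf 1_{\{t<0\}}\cL\varphi(u_0)$. The source is bounded in
terms of $M$ and $\|u_0\|_{C^2}$. By \eqref{eq:maxpple}, \eqref{eq:increments} and
Theorem~\ref{th:holder}, $\|u(t)\|_{C^\alpha}$ is bounded for $0\le t\le T$.
Proposition~\ref{prop:higher}, with $\kappa=0$ and $s_0=k+1$, then gives the bound in $H^k$ with the
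stated dependence.

Now replace $\cL$ by the bounded operator $\cL^\eta$. The equation becomes an ordinary differential
equation in $H^k$, for any integer $k>N/2$. Its solution $u^\eta$ satisfies \eqref{eq:maxpple}, so
that $\|\varphi(u^\eta)\|_{H^k}\le C\|u^\eta\|_{H^k}$. Hence $u^\eta$ is global and regular. By the
estimate just proved and the equation, the family $u^\eta$ is bounded in
$W^{1,\infty}((0,T):H^k)$ for all $k$ and $T$. A subsequence converges locally uniformly, and
weakly in these spaces. Since $\cL^\eta\zeta\to\cL\zeta$ in $L^2$ for test functions $\zeta$, the
limit solves \eqref{eq:main}. Differentiating the equation repeatedly gives smoothness in time.
Uniqueness was proved in Section~\ref{sec.linear}. \qed

\section{The smoothing effect}\label{sec.smoothing}

Given $u_0\in L^2\cap L^\infty$, its mollifications $u_0^i$ belong to $H^\infty$ and have no larger
norms in $L^2$ and $L^\infty$. By \eqref{eq:energy0}, the corresponding regular solutions $u^i$ form
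a Cauchy sequence in $L^2(\ren\times(0,T))$. The limit $u$ is the solution of \eqref{eq:main}, and
$u^i(t)\rightharpoonup u(t)$ in $L^2$ for every $t$. In the same way, $u(t)$ depends continuously,
for the weak topology of $L^2$, on uniformly bounded data that converge in $L^2$.

\medskip

\noindent\emph{Proof of Theorem~\ref{th:smoothing}{\rm(i)}. } We may assume that $\ell>0$. It is
enough to estimate regular solutions, with constants that depend on $u_0$ only through bounds for
$\|u_0\|$ and $\|u_0\|_\infty$. Fix $\tau>1/(\lambda\ell)$, which means any $\tau>0$ if $\ell=\infty$.
Then
\begin{equation}\label{eq:logbound}
\psi(\xi)\ge\frac{\log|\xi|}{\lambda\tau}\quad\text{for large }|\xi|.
\end{equation}

Let $w=\delta_hu$ with $|h|$ small, $E=\langle w,Rw\rangle$, and $q=\log(1/|h|)/(2\lambda\tau)$. By
\eqref{eq:logbound}, $\psi\ge q$ for $|\xi|\ge|h|^{-1/2}$. For the remaining frequencies
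$|\widehat w|^2\le|h|\,|\widehat u|^2$. Thus $E\le q^{-1}\|w\|^2+|h|\,\|u_0\|^2$. If $|h|$ is so small
that $\lambda q\ge2\Lambda$, then \eqref{eq:energy0} becomes
$$
E'\le-\frac{\lambda q}2E+\lambda q\,|h|\,\|u_0\|^2.
$$
Consequently $E(t)\le(4|h|^{t/(4\tau)}+2|h|)\|u_0\|^2\le6|h|\,\|u_0\|^2$ for $t\ge4\tau$. Integrating
\eqref{eq:energy0} over $(4\tau,5\tau)$, we find a time $t_h$ in this interval with
$\|w(t_h)\|\le C|h|^{1/2}$.

By \eqref{eq:logbound}, $e^{-\lambda N\tau\psi}\in L^2$, so that $P_{\lambda N\tau}$ maps $L^2$ into
$L^\infty$. Lemma~\ref{lem:potential}, started at $t_h$, then gives
$$
\big\|R|\delta_hu(t)|\big\|_\infty\le C|h|^{1/2},\qquad(N+5)\tau\le t\le T.
$$
If $|h|$ is not small this is trivial. Theorem~\ref{th:holder} now bounds $\|u(t)\|_{C^\alpha}$ for
$t_0\le t\le T$, where $t_0=(N+6)\tau$. By Proposition~\ref{prop:higher} with $s_0=0$,
$$
\|u(t)\|_{H^{\kappa(t-t_0)-1}}\le C\|u_0\|,\qquad t_0\le t\le T,
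$$
for every $\kappa\in(0,\lambda\ell)$. If $\ell<\infty$, we conclude by taking $\kappa$ close to
$\lambda\ell$ and $\tau$ close to $1/(\lambda\ell)$. If $\ell=\infty$, then $\kappa$ and $\tau$ are
arbitrary. So $u$ is bounded in every $H^k$, locally uniformly in $t>0$, and the equation gives
smoothness in time. \qed

\noindent\emph{Proof of Theorem~\ref{th:smoothing}{\rm(ii)}. } Denote by $\mathcal S f$ the value at
time $t$ of the solution with datum $f$. Assume that $\mathcal Sf\in H^s$ for every $f$ in the
complete metric space $X=\{f\in L^2:|f|\le1\}$. The sets
$X_k=\{f\in X:\|\mathcal Sf\|_{H^s}\le k\}$ are closed and cover $X$. By Baire's theorem, some
$X_k$ contains a ball of $X$, of radius $r_0$, with center $f_*\in C_c^\infty\cap X$.

We claim that $X_k$ contains every $f\in C_c^\infty\cap X$ with $\|f\|<r_0$. For $|y|$ large,
$f_*+f(\cdot-y)\in X_k$, and so $f_y:=f_*(\cdot+y)+f\in X_k$. By Lemma~\ref{lem:potential}, for
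$0\le\zeta\in L^2$,
$$
\langle|\mathcal Sf_y-\mathcal Sf|,R\zeta\rangle
\le C\langle|f_*(\cdot+y)|,P_{\lambda t}R\zeta\rangle\to0\quad\text{as }|y|\to\infty.
$$
The range of $R$ is dense in $L^2$, and $\mathcal Sf_y$ is bounded in $L^2$. Hence
$\mathcal Sf_y\rightharpoonup\mathcal Sf$, which proves the claim.

Let $a=\varphi'(0)$. For a datum $f\in C_c^\infty\cap X$ we have
$\|\varphi(u)-au\|_{L^1}\le C\|f\|^2$ at all times. Duhamel's formula for the Fourier transform
then gives
\begin{equation}\label{eq:duhamel}
\big|\widehat{\mathcal Sf}-e^{-at\psi}\widehat f\,\big|
\le C\|f\|^2\int_0^t\psi\,e^{-a(t-t')\psi}\,dt'\le C\|f\|^2.
\end{equation}
Choose $\ell_1>\ell$ and $q$ with $a\ell_1t<q<s-a\ell_1t$. Since $\sqrt\psi$ is subadditive, there
are $\xi_i$ with $|\xi_i|\to\infty$ such that $\psi\le\ell_1\log|\xi_i|$ in the unit ball centered
at $\xi_i$. Fix an even function $\phi\in C_c^\infty$ with $\widehat\phi\ge1$ in the unit ball, and
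put $f_i(x)=|\xi_i|^{-q}\phi(x)\cos\xi_i\cdot x$. For large $i$ the claim gives $f_i\in X_k$. On the
other hand, by \eqref{eq:duhamel}, in the unit ball centered at $\xi_i$,
$$
|\widehat{\mathcal Sf_i}|\ge\tfrac14|\xi_i|^{-q-a\ell_1t}-C|\xi_i|^{-2q}
\ge\tfrac18|\xi_i|^{-q-a\ell_1t}.
$$
Thus $\|\mathcal Sf_i\|_{H^s}\ge c\,|\xi_i|^{s-q-a\ell_1t}\to\infty$, a contradiction. \qed

\section{Degenerate equations}\label{sec.degenerate}

The constants in Theorem~\ref{th:holder} do not depend on the parameter $\varepsilon$ in
\eqref{eq:beta}. This allows us to reach the porous medium equation by approximation.

\medskip

\noindent\emph{Proof of Theorem~\ref{th:degenerate}. } For $0<\varepsilon\le1$ let
$\varphi_\varepsilon(0)=0$ and $\varphi_\varepsilon'(u)=m(u^2+\varepsilon^2)^{(m-1)/2}$. Then
$|\varphi_\varepsilon(u)|+\varepsilon^m$ is comparable to $(|u|+\varepsilon)^m$. Hence
$\beta=\varphi_\varepsilon^{-1}$ satisfies \eqref{eq:beta}, with $\varepsilon^m$ in place of
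$\varepsilon$, $\gamma=1-1/m$ and $c_0=c_0(m)$.

Let $u_\varepsilon$ be the regular solution given by Theorem~\ref{th:main} for the nonlinearity
$\varphi_\varepsilon$ and the datum $u_0$ mollified at scale $\varepsilon$. Estimates
\eqref{eq:maxpple} and \eqref{eq:increments} involve only an upper bound for
$\varphi_\varepsilon'$, so they are uniform in $\varepsilon$. By Theorem~\ref{th:holder}, the
functions $\varphi_\varepsilon(u_\varepsilon)$ are uniformly H\"older continuous in
$\ren\times[\tau,T]$, with an exponent that depends only on $N$ and $m$. Since
$\varphi_\varepsilon'(u)\ge m|u|^{m-1}$, the same is true for $u_\varepsilon$, with the exponent
divided by $m$. Along a subsequence, $u_\varepsilon\to u$ locally uniformly in $Q$, and
$\varphi_\varepsilon(u_\varepsilon)\rightharpoonup\varphi(u)$ in $L^2(\ren\times(0,T))$. So $u$
solves \eqref{eq:main}, and it is the only solution by \eqref{eq:energy0}. \qed

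\section{Extensions and comments}\label{sec.comments}

\noindent\textsc{Approximation of the operator. } Finite difference operators with symmetric
nonnegative weights are of the form \eqref{eq:L}. Let $\cL_i$ be any operators in this class, with
bounded constants $M$, whose symbols converge pointwise to that of $\cL$. The compactness argument
in the proof of Theorem~\ref{th:main} shows that, for data in $H^\infty$, the solutions converge
locally uniformly together with all their space derivatives. This covers semidiscrete monotone
schemes, and also the limit $(-\Delta)^{\sigma/2}\to-\Delta$.

\medskip

\noindent\textsc{The role of symmetry. } Theorem~\ref{th:main} is false for general nonsymmetric
L\'evy generators. The simplest one is $\cL=\partial_x$. In that case \eqref{eq:main} is a
conservation law, and shocks appear from smooth data when $\varphi$ is not linear.

\medskip

\noindent\textsc{Questions left open. } We have not looked for the minimal smoothness of $\varphi$.
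In particular, we do not recover the classical solutions obtained in \cite{VPQR} for the fractional
Laplacian and $\varphi\in C^{1,\gamma}$. Theorem~\ref{th:degenerate} does not identify the optimal
exponent, and does not cover the fast diffusion range $m<1$. All our arguments use the invariance
of \eqref{eq:main} under translations, so they do not apply as they stand to bounded domains or to
kernels that depend on $x$.

\end{document}
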